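# When do stretched Schubert coefficients become polynomial?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Slonim proved that stretched Schubert coefficients are eventually quasi-polynomial, and Alexandersson proved that they are eventually polynomial. The starting point was known only to lie between a linear and an exponential bound. For Lehmer codes with $k\ge3$ entries we prove polynomiality for all $N>4k(2k-3)/17$, and we show that the leading constant $8/17$ is optimal. We also prove the optimal degree bound $\binom{k-1}{2}$. For permutations in $S_n$ the worst starting point has order $n^2$. In particular, the bound $2n-5$ suggested by Pak and Slonim fails for every $n\ge12$.

## 1. Introduction

For $a\in\mathbb N^k$, let $\langle a\rangle$ be the permutation with Lehmer code $(a_1,\dots,a_k,0,0,\dots)$. For $a,b,c\in\mathbb N^k$, the *stretched Schubert coefficient* is
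$$f(N)=\text{the coefficient of }\mathfrak S_{\langle Nc\rangle}\text{ in }\mathfrak S_{\langle Na\rangle}\,\mathfrak S_{\langle Nb\rangle}.$$
For permutations in $S_n$ one can take $k=n-1$.

**Known results.** Pak and Slonim [PS, Thm. 1.1] proved that $f$ is eventually quasi-polynomial, settling a conjecture of Kirillov [Kir]. Their effective version [PS, Thm. 5.5 and its proof] gives this for $N>k\,2^{3k^3}$, with degree at most $4k^2$. Alexandersson [A, Cor. 7.3] then proved that $f(N)$ agrees with a single polynomial $g(N)$ for large $N$.

Call $N\ge1$ *exceptional* if $f(N)\ne g(N)$. Let $t_k$ be the largest exceptional value over all $a,b,c\in\mathbb N^k$. Let $t(S_n)\le t_{n-1}$ be the largest over triples in $S_n$. Together with the example in [PS, Thm. 1.3 and §6.2], the results above give
$$2k-4\le t(S_{k+1})\le t_k\le k\,2^{3k^3}.$$
Based on exhaustive computation for $n\le7$, Pak and Slonim suggested that $t(S_n)=2n-6$, and asked to bridge the gap [PS, §7.1].

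**New results.**

**Theorem 1.** *Let $k\ge3$ and $a,b,c\in\mathbb N^k$. There is a polynomial $g$ with the following properties.*

*(a) $f(N)=g(N)$ for all $N>\dfrac{4k(2k-3)}{17}$.*

*(b) Let $\lambda,\mu,\nu$ be the partitions obtained by sorting $a,b,c$. If the Littlewood–Richardson coefficient $c_{\lambda\mu}^{\nu}$ vanishes, then $g=0$. Otherwise*
$$\deg g\le\deg_N c_{N\lambda,N\mu}^{N\nu}\le\binom{k-1}{2}.$$
*The bound $\binom{k-1}2$ is attained for every $k$.*

**Theorem 2.** *For $k\ge13$ we have $t_k\ge\frac8{17}k^2-k-\frac{17}4$. Hence*
$$t_k=\tfrac8{17}k^2+O(k).$$

**Theorem 3.** *Let $h\ge r\ge1$. The codes*
$$a=(1,2,\dots,r,\ 0^h,\ r,(r+1)^{r-1}),\qquad b=(1^{r-1},2,\ 0^h,\ 2,3,\dots,r+1),$$
$$c=(r+3,r+4,\dots,2r+2,\ 0^h,\ 2,3,\dots,r+1),$$
*where exponents denote repetition, define permutations in $S_{3r+h+1}$. They satisfy $f(2rh)=1$ and $f(N)=0$ for all $N>2rh$. Consequently, for $n\ge5$,*
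$$2\left\lfloor\frac{(n-1)^2}{12}\right\rfloor\le t(S_n)\le\frac{4(n-1)(2n-5)}{17}.$$

The lower bound exceeds $2n-6$ for all $n\ge12$. For example, $a=b=(1,2,0^5,2,3)$ and $c=(5,6,0^5,2,3)$ define permutations in $S_{12}$ for which $N=20$ is exceptional. The codes in Theorem 2 have large entries, so we do not determine the leading constant of $t(S_n)$.

**Method.** We write $f(N)$ as an invariant Euler characteristic on the space of four flags in $\mathbb C^k$. Following Teleman [Te], we split it along the Harder–Narasimhan stratification. The semistable locus contributes $g(N)$. We bound the range in which an unstable stratum can contribute, using an inequality for the Bruhat order and a Horn-type inequality. The link between weighted flags and Littlewood–Richardson coefficients is due to Klyachko [Kl]; see also Totaro [To]. Our proofs do not depend on [PS] or [A].

## 2. An Euler characteristic formula

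We assume $|a|+|b|=|c|$, since otherwise $f=0$. We also assume $N\ge k-1$. This holds throughout the range of Theorem 1(a), because $4k(2k-3)/17>k-2$.

Write $\le$ for the Bruhat order on $S_k$, $w_0$ for the longest element, and $\delta=(0,1,\dots,k-1)$. For $m\in\mathbb Z^k$, let $m^\uparrow$ be its weakly increasing rearrangement. Let $\bar m\in S_k$ be its standardization, with equal entries ranked from left to right.

For a set $I$ of positions, $\sigma|I$ is the pattern of $\sigma$ in those positions. The symbols $\operatorname{inv}$ and $\operatorname{ni}$ count inversions and non-inversions. For sets $J,K$ of values, put
$$\epsilon_J(\sigma)=\#\{p<q:\ \sigma(p)<\sigma(q),\ \sigma(q)\in J\},$$
$$\iota_K(\sigma)=\#\{p<q:\ \sigma(p)>\sigma(q),\ \sigma(q)\in K\}.$$

**Lemma 2.1.** *Put $m(a)_p=\langle Na\rangle(p)-1$ for $p\le k$. Then $m(a)_p=Na_p+e_p$, where $e_p=\#\{q<p:a_q\le a_p\}$. The standardization of $m(a)$ is $\bar a$, and*
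$$\sum_{i\in J}m(a)^\uparrow_i=N\sum_{i\in J}a^\uparrow_i+\epsilon_J(\bar a).$$

*Proof.* Put $m_p=Na_p+e_p$ and let $q<p$. If $a_q\le a_p$, then $e_q<e_p$, so $m_q<m_p$. If $a_q>a_p$, then $e_p\le k-2<N$, so $m_q>m_p$. Thus the $m_p$ are distinct and $\bar m=\bar a$. The permutation that begins with the values $m_p+1$ and increases afterwards has code $m_p-e_p=Na_p$. ∎

We use standard facts about the double Schubert polynomials $\mathfrak S_\pi(x;y)$, $\pi\in S_k$; see [AF].

* They are homogeneous of degree $\operatorname{inv}\pi$, and $\partial_p\mathfrak S_\pi=\mathfrak S_{\pi s_p}$ at a descent $p$.
* They form a $\mathbb Z[y]$-basis of $\mathbb Z[x,y]$ modulo the relations equating symmetric polynomials in $x$ and in $y$.
* *Evaluation at $\sigma$* means the substitution $x_p=y_{\sigma(p)}$. It kills $\mathfrak S_\pi$ unless $\sigma\ge\pi$. At $\sigma=\pi$ it gives the product of $y_{\pi(p)}-y_{\pi(q)}$ over the inversions $p<q$.
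* If $\pi$ is dominant, meaning that its code $\kappa$ is weakly decreasing, then $\mathfrak S_\pi=\prod_p\prod_{i\le\kappa_p}(x_p-y_i)$.

For $m\in\mathbb Z^k$ with distinct entries, define the Laurent polynomial
$$S_m(x)=\left[\sum_{\omega\in S_k}\omega\left(\frac{y^{m^\uparrow}\,\mathfrak S_{\bar m}(x;y)}{\prod_{i<j}(y_j-y_i)}\right)\right]_{y=x},\tag{2.1}$$
where $\omega$ permutes the $y$ variables. The facts above give $S_m=x^m$ for decreasing $m$, and $\partial_pS_m=S_{s_pm}$ if $m_p>m_{p+1}$. So for $m\ge0$, $S_m$ is the Schubert polynomial of the permutation that begins with the $m_p+1$ and then increases. (Compare the dominant sorting in [A].)

Set
$$m^1=m(a),\quad m^2=m(b),\quad m^3=-m(c),\qquad \pi_1=\bar a,\quad\pi_2=\bar b,\quad\pi_3=w_0\bar c,$$
so that $\pi_j$ is the standardization of $m^j$. With CT denoting the constant term,
$$f(N)=\operatorname{CT}\Big[S_{m^1}S_{m^2}S_{m^3}\prod_{p<q}(x_q-x_p)\Big].\tag{2.2}$$

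This is a known form of Poincaré duality [PoS, W], also used in [A]. To see it, work on the flag variety $Fl(1,\dots,k;\mathbb C^M)$ with $M$ large. The class dual to $S_m$ is $S_{M-1-m}=(x_1\cdots x_k)^{M-1}S_{-m}$. The projective bundle formula, applied $k$ times, shows that the integral of a polynomial $\varphi$ is the coefficient of $(x_1\cdots x_k)^{M-1}$ in $\varphi\prod_{p<q}(x_q-x_p)$.

Now let $V=\mathbb C^k$ and $G=GL(V)$, and let $\mathcal B(V)$ be the variety of complete flags. Write a point of $X=\mathcal B(V)^4$ as $(V_\bullet,F^1,F^2,F^3)$, where
$$V_1\subset\dots\subset V_k=V,\qquad V=F^j_1\supset\dots\supset F^j_k\supset F^j_{k+1}=0.$$
In equivariant $K$-theory put $x_p=(V_p/V_{p-1})^*$ and $y^j_i=(F^j_i/F^j_{i+1})^*$. Define
$$E_N=x^\delta\prod_{j=1}^3(y^j)^{(m^j)^\uparrow-\delta}\,\mathfrak S_{\pi_j}(x;y^j).$$

By the Weyl character formula and (2.1), pushing the $j$-th factor forward along $F^j$ gives $S_{m^j}(x)$. The same formula shows that the $G$-invariant part of $\chi(\mathcal B(V),x^\delta\varphi(x))$ is $\operatorname{CT}[\varphi\prod_{p<q}(x_q-x_p)]$. Therefore
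$$f(N)=\chi(X,E_N)^G.\tag{2.3}$$

Put $\theta^1=a^\uparrow$, $\theta^2=b^\uparrow$, $\theta^3=(-c)^\uparrow$ and $L=\prod_j(y^j)^{\theta^j}$. By Lemma 2.1, $E_N=E\otimes L^N$ for a class $E$ independent of $N$. Also, $E_N$ is homogeneous of degree zero, so the scalars of $G$ act trivially on it.

## 3. Localization

### 3.1. The stratification

For a subspace $U\subset V$, let $J_j(U)=\{i:U\cap F^j_i\ne U\cap F^j_{i+1}\}$ be its jump set for $F^j$. Put
$$\deg U=\sum_{j=1}^3\ \sum_{i\in J_j(U)}\theta^j_i.$$
Then $\deg V=0$. Degree extends additively to subquotients, and *slope* means degree divided by dimension. A space is *semistable* if no nonzero subspace has larger slope. It is *stable* if every proper nonzero subspace has smaller slope.

The bundle $L$ is pulled back from an ample bundle on a product $X'$ of three partial flag varieties. On $X'$, semistability in the sense of invariant theory is slope semistability, and the Kirwan–Ness strata are the Harder–Narasimhan strata [Kw, To, DOR]. Pull this stratification back to $X$. Refine it by the jump sets of the Harder–Narasimhan filtration for all four complete flags.

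Each unstable stratum $S$ then has the following form. Fix a splitting $V=Q_1\oplus\dots\oplus Q_l$ with $l\ge2$. Let $P$ be the stabilizer of its partial sums, with Levi subgroup $G_0=\prod GL(Q_i)$ and nilradical $\mathfrak u$. Let $Y\subset X$ be a product of four $P$-orbits on which the slopes of the successive quotients strictly decrease.

Taking associated graded flags makes $Y$ an affine bundle over $Z\cong\prod_i\mathcal B(Q_i)^4$. Let $Z^{ss}$ be the locus where all $Q_i$ are semistable, and let $Y^{ss}$ be its preimage. Then $S=G\times_PY^{ss}$. Its normal bundle along $Z^{ss}$ is $\mathcal N=\mathcal N_{Y/X}/(\mathfrak g/\mathfrak p)$.

This is a Kirwan–Ness stratification in the sense of [Te, §1]. The computation of cohomology with supports in [Te, (2.1)–(2.5)] gives
$$\chi(X,E_N)^G=\chi(X^{ss},E_N)^G+\sum_S(-1)^{\operatorname{codim}S}\,\chi_S(N),\tag{3.1}$$
where
$$\chi_S(N)=\chi\Big(Z^{ss},\,E_N\otimes\det\mathcal N\otimes\operatorname{Sym}(\mathcal N\oplus\mathcal N_{Z/Y}^*)\otimes\sum_i(-1)^i{\textstyle\bigwedge^i}\mathfrak u^*\Big)^{G_0}.$$
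Only finitely many symmetric powers contribute, because the destabilizing cocharacter has positive weights on $\mathcal N\oplus\mathcal N^*_{Z/Y}$. Each invariant Euler characteristic is finite, because $X^{ss}$ and $Z^{ss}$ are projective over varieties with projective good quotients.

### 3.2. The semistable term

**Lemma 3.1.** *The function $g(N)=\chi(X^{ss},E\otimes L^N)^G$ is a polynomial and satisfies the bounds in Theorem 1(b).*

*Proof.* By Borel–Weil, the quotient $\mathcal M=X'/\!/G$ is the Proj of a graded ring with Hilbert function $c_{N\lambda,N\mu}^{N\nu}$. If $c_{\lambda\mu}^\nu=0$, the saturation theorem [KT] gives $X^{ss}=\varnothing$, so $g=0$. Otherwise $\dim\mathcal M=\deg_Nc_{N\lambda,N\mu}^{N\nu}$. This is at most $\binom{k-1}2$, the number of interior entries of a hive [KT].

The stabilizer of a point of $X'$ is the unit group of an algebra, so it is connected. At a semistable point it acts trivially on the fibre of some power of $L$, and hence on the fibre of $L$. By Kempf's descent lemma (see [Te, §3]), $L$ descends to a line bundle $\bar L$ on $\mathcal M$.

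Let $\mathcal E$ be the invariant derived direct image of $E|_{X^{ss}}$ on $\mathcal M$. It is a virtual coherent sheaf, and $g(N)=\chi(\mathcal M,\mathcal E\otimes\bar L^N)$. This is a polynomial of degree at most $\dim\mathcal M$. ∎

### 3.3. The unstable terms

Given a stratum, put $W=Q_1\oplus\dots\oplus Q_{l-1}$ and $Q=Q_l$. Write $s=\dim W$ and $r=\dim Q$. Let $I,J_1,J_2,J_3$ be the jump sets of $W$ for the four flags. Call indices in these sets *black* and the other indices *white*.

The quadruples of flags compatible with $V=W\oplus Q$ and having these jump sets form a variety $\hat Z\cong\mathcal B(W)^4\times\mathcal B(Q)^4$. The locus $Z^{ss}$ lies in the open subset of $\hat Z$ defined by

> $(*)$ $Q$ is semistable, and every nonzero quotient of $W$ has larger slope than $Q$.

Condition $(*)$ implies $\deg W\ge1$.

A pair $(V_\bullet,F)$ has *position* $\sigma\in S_k$ if some basis satisfies $V_p=\operatorname{span}(e_1,\dots,e_p)$ and $F_i=\operatorname{span}(e_p:\sigma(p)\ge i)$. The closure of this orbit consists of the pairs with position $\ge\sigma$. On $\hat Z$ the basis can be chosen with $e_p\in W$ for $p\in I$ and $e_p\in Q$ otherwise.

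Call $(I;\sigma_1,\sigma_2,\sigma_3)$ *admissible* if $\sigma_j\ge\pi_j$ and $\sigma_j(I)=J_j$ for each $j$, and some point of $\hat Z$ satisfying $(*)$ has each $(V_\bullet,F^j)$ in position $\sigma_j$. For such a datum put $\tau=w_0\sigma_3$, so that $\tau\le\bar c$. Define $T=T_1+T_2+T_3$, where
$$T_j=\operatorname{ni}(\sigma_j|I)-\epsilon_{J_j}(\pi_j)\quad(j=1,2),\qquad T_3=\epsilon_{\tau(I)}(\bar c)-\operatorname{ni}(\tau|I).\tag{3.2}$$

The *weight* of an equivariant class will refer to the central cocharacter of $G_0$ that has weight $1$ on $W^*$ and $0$ on $Q^*$. Black variables have weight $1$ and white variables have weight $0$.

**Lemma 3.2.** *On $Z^{ss}$, the class $E_N\otimes\det\mathcal N$ is a sum of terms indexed by admissible data. All weights in a given term are at least $N\deg W-T$. The term contributes zero to $\chi_S(N)$ if $N\deg W>T$.*

*Proof.* On $\hat Z$, symmetric polynomials in the black $x$'s and in the black $y^j$'s agree, and likewise for the white variables. So the basis property gives an expansion
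$$\mathfrak S_{\pi_j}(x;y^j)=\sum_{\sigma(I)=J_j}\psi^j_\sigma(y^j)\ \mathfrak S_{\sigma|I}(x_I;y^j_{J_j})\ \mathfrak S_{\sigma|I^c}(x_{I^c};y^j_{J_j^c})\tag{3.3}$$
with homogeneous polynomial coefficients $\psi^j_\sigma$.

Suppose $\sigma$ is minimal, in the product of the two Bruhat orders, subject to $\psi_\sigma^j\ne0$. Evaluating (3.3) at $\sigma$ gives a nonzero result, so $\sigma\ge\pi_j$. The product order implies the Bruhat order on $S_k$. Hence every $\sigma$ occurring in (3.3) satisfies $\sigma\ge\pi_j$.

In the equivariant $K$-theory of a product of two flag varieties, the structure sheaves of orbit closures form a basis over $\mathbb Z[y^{\pm1}]$. This basis is triangular for evaluation. By the vanishing property, a double Schubert polynomial is therefore a combination of sheaves supported on its own orbit closure.

Multiply the three expansions (3.3). The term indexed by $(\sigma_1,\sigma_2,\sigma_3)$ is supported on a bundle of products of Schubert varieties over the $V_\bullet$ factor. This bundle is the closure of the locus with positions $\sigma_1,\sigma_2,\sigma_3$. If the datum is not admissible, the closure misses the open set $(*)$, and the term restricts to zero on $Z^{ss}$.

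It remains to compute weights. The tangent bundle of $X$ has graded pieces $x_p/x_q$ for $p<q$, and $y^j_{i'}/y^j_i$ for $i<i'$. Therefore $\det\mathcal N$ has weight
$$\#\{p<q:p\in I,\,q\notin I\}+\sum_j\#\{i<i':i\notin J_j,\,i'\in J_j\}-rs.$$
Adding the weight of $x^\delta\prod_j(y^j)^{-\delta}$ gives $\binom s2-3\binom s2$. The factor $\mathfrak S_{\sigma_j|I}$ has weight $\binom s2-\operatorname{ni}(\sigma_j|I)$, and the $\psi^j_\sigma$ have nonnegative weights. So every weight of the term is at least
$$\binom s2+\sum_{j=1}^3\Big(\sum_{i\in J_j}(m^j)^\uparrow_i-\operatorname{ni}(\sigma_j|I)\Big)=N\deg W-T.$$
The equality uses Lemma 2.1 and $\binom s2-\operatorname{ni}(\sigma_3|I)=\operatorname{ni}(\tau|I)$.

Finally, $\mathcal N$, $\mathcal N_{Z/Y}^*$ and $\mathfrak u^*$ have weights in $\{0,1\}$, all equal to $1$ when $l=2$. The cocharacter fixes $Z$ pointwise, so a class with only positive weights has invariant Euler characteristic zero. ∎

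## 4. Proof of Theorem 1

We bound $T$ over all admissible data. The first tool is an inequality for the Bruhat order.

**Lemma 4.1.** *If $\pi\le\sigma$ in $S_k$, then for all $J,K\subset[k]$,*
$$\epsilon_J(\pi)+\iota_K(\sigma)\ \ge\ \#\{(z,y)\in K\times J:\ z<y\}.$$

*Proof.* Call a pair of values $z<y$ *bad* if either $z\in K$ and $z$ is to the right of $y$ in $\sigma$, or $z\notin K$ and $z$ is to the left of $y$. We induct on the number of bad pairs.

Suppose positions $p,p+1$ hold a bad pair with smaller value $z$. Then $\sigma'=\sigma s_p$ has one fewer bad pair.

* If $z\notin K$, then $\sigma'>\sigma\ge\pi$ and $\iota_K(\sigma')=\iota_K(\sigma)$. Apply the induction hypothesis to $(\pi,\sigma')$.
* If $z\in K$, then $\sigma'<\sigma$ and $\iota_K(\sigma')=\iota_K(\sigma)-1$. By the lifting property of the Bruhat order, $\pi'=\min(\pi,\pi s_p)$ satisfies $\pi'\le\sigma'$. Also $\epsilon_J(\pi')\le\epsilon_J(\pi)+1$. Apply the induction hypothesis to $(\pi',\sigma')$.

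Now suppose no adjacent pair is bad. Then no interior entry of $\sigma$ is smaller than both its neighbours. So $\sigma$ increases up to the value $k$ and then decreases, and the entries before $k$ are exactly those of $K\setminus\{k\}$.

Fix $y\in J$ and let $t=\#\{z\in K:z<y\}$. The first $t$ entries of $\sigma$ are less than $y$. Since $\pi\le\sigma$, so are the first $t$ entries of $\pi$. Thus $y$ contributes at least $t$ to $\epsilon_J(\pi)$. ∎

Fix an admissible datum. Let $\mathsf b_p$ be the number of black positions after $p$, and $\mathsf w_p$ the number of white positions before $p$. Put
$$D=\{p\notin I:\mathsf b_p>2\mathsf w_p\},\qquad H=\{(p,q)\in D\times I:p<q\},$$
$$h(\sigma)=\#\{(p,q)\in H:\sigma(p)<\sigma(q)\}.$$
The set $D$ is an initial segment of the white positions.

**Lemma 4.2.** $h(\sigma_1)+h(\sigma_2)+h(\sigma_3)\ge|H|$.

*Proof.* Assume $D\neq\varnothing$, and take a point witnessing admissibility. Let $\mathcal H$ be the space of linear maps $\varphi:W\to Q$ such that
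$$\varphi(W\cap V_q)\subset Q\cap V_{\min(q,\max D)}\quad\text{for all }q.$$
In a basis adapted to $(V_\bullet,F^j)$, the space $\mathcal H$ is spanned by the matrix units $e_q\mapsto e_p$ with $(p,q)\in H$. So $\dim\mathcal H=|H|$, and compatibility with $F^j$ imposes $h(\sigma_j)$ linear conditions on $\mathcal H$.

If the inequality failed, some $\varphi\ne0$ would be compatible with all three flags $F^j$. Each $\theta^j$ is weakly increasing, so $\deg(\operatorname{im}\varphi)\ge\deg(W/\ker\varphi)$. This contradicts $(*)$. ∎

**Lemma 4.3.** *Writing $z_+=\max(z,0)$, we have*
$$T\le\Psi(I):=rs-\sum_{p\notin I}(\mathsf b_p-2\mathsf w_p)_++2\sum_{p\in I}\min(\mathsf b_p,\mathsf w_p).$$

*Proof.* Fix $j\in\{1,2\}$. Among the positions $q$ with $\sigma_j(q)>\sigma_j(p)$, let $\mathsf b'_p$ count the black ones after $p$, and let $\mathsf w'_p$ count the white ones before $p$. Lemma 4.1, with $J=J_j$ and $K=\sigma_j(K')$, says that for any set $K'$ of positions
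$$\epsilon_{J_j}(\pi_j)\ge\sum_{p\in K'}(\mathsf b'_p-\mathsf w'_p).$$
Also $\operatorname{ni}(\sigma_j|I)+h(\sigma_j)=\sum_{p\in I\cup D}\mathsf b'_p$. Taking $K'=\{p\in I\cup D:\mathsf b'_p>\mathsf w'_p\}$ gives
$$T_j+h(\sigma_j)\le\sum_{p\in I\cup D}\min(\mathsf b'_p,\mathsf w'_p)\le\sum_{p\in I\cup D}\min(\mathsf b_p,\mathsf w_p).\tag{4.1}$$

For $T_3$, put $J=\tau(I)$. Apply Lemma 4.1 to $\bar cw_0\le\tau w_0$ with $K=J$. It gives $\epsilon_J(\bar cw_0)+\iota_J(\tau w_0)\ge\binom s2$. With $p$ ranging over white positions and $q$ over black positions,
$$\epsilon_J(\bar cw_0)=\binom s2+\#\{(p,q):\tau(p)<\tau(q)\}-\epsilon_J(\bar c),$$
$$\iota_J(\tau w_0)=\operatorname{ni}(\tau|I)+\#\{(p,q):q<p,\ \tau(p)>\tau(q)\}.$$
Therefore
$$T_3\le rs-\#\{(p,q):p<q,\ \tau(p)>\tau(q)\}\le rs-h(\sigma_3).\tag{4.2}$$

Add (4.1) for $j=1,2$ to (4.2), and use Lemma 4.2. Since $|H|=\sum_{p\in D}\mathsf b_p$, and $\min(\mathsf b_p,\mathsf w_p)=\mathsf w_p$ on $D$, the result is $T\le\Psi(I)$. ∎

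**Lemma 4.4.** *For $k\ge3$ we have $17\,\Psi(I)\le8k^2-12k$.*

*Proof.* If $I=\{1,\dots,s\}$, then $\Psi=rs\le\lfloor k^2/4\rfloor$, and the claim holds.

Otherwise, consider a black position immediately followed by a white one. Let $\mathsf w$ whites precede this pair and $\mathsf b$ blacks follow it. Then $(\mathsf b,\mathsf w)\ne(0,0)$. Exchanging the two colours changes $\Psi$ by
$$2\cdot\mathbf 1_{\mathsf b>\mathsf w}-\mathbf 1_{\mathsf b\ge2\mathsf w}\ \ge\ 0.$$
Repeating this, we may assume $I=\{r+1,\dots,k\}$. Then
$$\Psi=rs-\sum_{i=0}^{r-1}(s-2i)_++2\sum_{i=0}^{s-1}\min(i,r).$$
When $s\le2r$, the first sum is $\lfloor(s+1)^2/4\rfloor\ge s(s+2)/4$. There are three cases.

* If $2r\le s$, then $\Psi=2r(k-1-r)$ and $r\le k/3$. So $\Psi\le\frac29k(2k-3)$, which suffices.
* If $s\le r$, then $\Psi\le s(k-\frac32)-\frac14s^2\le\frac7{16}k^2-\frac34k$, which suffices.
* If $r\le s\le2r$, then $\Psi\le3rs-r^2-\frac14s^2-r-\frac12s$. With $z=5r-\frac72s$, this gives $8k^2-12k-17\Psi\ge z^2+z\ge-\frac14$. The left side is an integer, so it is nonnegative. ∎

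*Proof of Theorem 1.* Let $N>4k(2k-3)/17$. By Lemmas 4.3 and 4.4, $N\deg W>T$ for every admissible datum. By Lemma 3.2, every $\chi_S(N)$ vanishes. So (2.3) and (3.1) give $f(N)=g(N)$, with $g$ as in Lemma 3.1.

For weakly increasing codes, $f(N)=c_{N\lambda,N\mu}^{N\nu}$. This has degree $\binom{k-1}2$ when $(\lambda,\mu,\nu)$ is the boundary of a hive whose rhombus inequalities are all strict. ∎

## 5. Proof of Theorem 2

We construct codes and a value $N_0$ for which exactly one unstable stratum contributes to (3.1).

Let $k\ge13$. Choose an even $s=2d$ with $|s-10k/17|\le1$, and put $r=k-s$. Then $d<r<s$. Set
$$N_0=3rs-r^2-d^2-k=\tfrac8{17}k^2-k-\tfrac{17}4\big(s-\tfrac{10}{17}k\big)^2.$$
We have $N_0\ge\frac8{17}k^2-k-\frac{17}4\ge k-1$. It suffices to make $N_0$ exceptional.

### Step 1. The codes

We use decreasing *black* sequences $\alpha,\beta,\gamma$ of length $s$ and decreasing *white* sequences $\alpha',\beta',\gamma'$ of length $r$. They determine $a,b,c$ as follows:

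* $a$ is $\alpha_1,\dots,\alpha_r$, followed by the remaining entries of $\alpha$ and $\alpha'$ in increasing order;
* $b$ is $\beta_1,\dots,\beta_r$, followed by the remaining entries of $\beta$ and $\beta'$ in increasing order;
* $c=(\gamma'_1,\dots,\gamma'_r,\gamma_s,\dots,\gamma_1)$.

Begin with the following real parameter $\vartheta^0$, where $\eta>0$ is sufficiently small:
$$\alpha'_i=\eta^{4i},\qquad\beta'_i=\eta^{4i-2},\qquad\gamma'_i=\alpha'_i+\beta'_i,\qquad \alpha_i=\eta^{4i+1},\qquad\beta_i=\eta^{4i+3},$$
$$\gamma_{2i-1}=\alpha_i+\beta_{s+1-i},\qquad\gamma_{2i}=\beta_i+\alpha_{s+1-i}\qquad(i\le d).$$
Then $\gamma_j=\eta^{2j+3}+O(\eta^{2s+5})$, and
$$\alpha'_i>\alpha_j\iff i\le j,\qquad\beta'_i>\beta_j\iff i\le j+1,\qquad\gamma_j>\gamma'_i\iff j\le2i-3.\tag{5.1}$$

A triple of jump sets of equal size defines a *degree form*, which is linear in the parameters. Perturb $\vartheta^0$ to a rational point $\vartheta^*$, keeping $|\alpha|+|\beta|=|\gamma|$ and $|\alpha'|+|\beta'|=|\gamma'|$, so that:

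1. The entries of each of $a,b,c$ stay positive and in the same order. Every degree form that is nonzero at $\vartheta^0$ keeps its sign.
2. $(\alpha,\beta,\gamma)$ lies in the Horn cone, the set of spectra of Hermitian triples $(A,B,A+B)$.
3. $\sum_{i>p}(\alpha'_i+\beta'_i-\gamma'_i)<0$ for $1\le p<r$.
4. The only vanishing degree forms are the empty, full, all-black and all-white ones.

Condition 2 can be met on an open set. Indeed, the Horn cone is convex and full-dimensional in the trace hyperplane [KT, F], and diagonal matrices show that it contains the initial triple. Condition 3 is an independent small perturbation of $\gamma'$. Condition 4 holds generically.

Rescale $\vartheta^*$ to be integral. Our codes come from $M\vartheta^*$, for a large integer $M$, by subtracting $1$ from $\gamma_1$ and adding $1$ to $\gamma'_1$. The all-black degree is then $1$, and the all-white degree is $-1$. Every other proper nonempty degree form has absolute value at least $M-1$.

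Fix $N=N_0$. For large $M$, Lemmas 3.2, 4.3 and 4.4 show that a stratum can contribute only if $W$ has the all-black jump sets. So $\deg W=1$. For large $M$, condition $(*)$ is then equivalent to

> $(**)$ every proper nonzero subspace of $W$, and of $Q$, has negative $\vartheta^*$-degree.

In that case $W$ and $Q$ are stable. Thus $l=2$, and $Z^{ss}$ is the locus $(**)$. By condition 1, all subspaces of $W$ and of $Q$ have $\vartheta^0$-degree at most $0$ on this locus.

### Step 2. Consequences of stability

Let $A_p,B_p$ be the $p$-dimensional members of the flags induced on $W$ by $F^1,F^2$. Let $A'_p,B'_p,C'_p$ be those induced on $Q$ by $F^1,F^2,F^3$.

**Claim A.** *Condition $(**)$ implies $A_d\cap B_d=0$.*

Suppose not. Take the least $j\le s$ for which $U=A_{\lceil j/2\rceil}+B_{\lfloor j/2\rfloor}$ has dimension less than $j$. Then $\dim U=j-1$. The $\vartheta^0$-degree of $U$ is at least
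$$\sum_{i\le j}\eta^{2i+3}-\sum_{i<j}\gamma_i=\eta^{2j+3}+O(\eta^{2s+5})>0,$$
a contradiction.

**Claim B.** *Condition $(**)$ implies $A'_p\cap C'_{r-p}=0$ for all $p$.*

For $U\subset Q$ put $n_p(A')=\dim(U\cap A'_p)+\dim(U\cap C'_{r-p})-\dim U$, and define $n_p(B')$ similarly. Abel summation shows that the $\vartheta^0$-degree of $U$ is
$$\sum_{p<r}\Big[(\alpha'_p-\alpha'_{p+1})\,n_p(A')+(\beta'_p-\beta'_{p+1})\,n_p(B')\Big].\tag{5.2}$$
For $U=C'_{r-p}$ all the numbers $n_q$ are nonnegative, so they all vanish. The equation $n_p(A')=0$ is the claim.

Let $\Sigma\subset\mathcal B(Q)^4$ be the locus where the first flag equals $A'_\bullet$ and $A'_p\subset B'_{p+1}$ for all $p<r$. It is smooth and irreducible, of dimension $2\binom r2+r-1=r^2-1$.

**Claim C.** *The $\vartheta^*$-stable locus $\Sigma^{st}$ is a single free $PGL(Q)$-orbit.*

A stable object has only scalar automorphisms, so its orbit is dense in $\Sigma$. It suffices to exhibit one stable point. Take a basis $e_1,\dots,e_r$ of $Q$, put $e_{r+1}=0$, and set
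$$A'_p=\operatorname{span}(e_i-e_{i+1}:i\le p),\quad B'_p=\operatorname{span}(e_i:i\le p),\quad C'_{r-p}=\operatorname{span}(e_i:i>p).$$
Both $A'$ and $B'$ are opposite to $C'$, so (5.2) is at most $0$ for every $U$. Equality forces $U$ to be spanned by some of the $e_i$, and also by some of the $e_i-e_{i+1}$. Hence $U=C'_{r-p}$ for some $p$. Conditions 1 and 3 now give stability.

### Step 3. Only one stratum contributes

Consider an admissible datum with all-black jump sets, and a point witnessing it. The first $r$ entries of $\pi_1$ and of $\pi_2$ decrease. So $\sigma_j\ge\pi_j$ implies $V_p\subset F^j_{\pi_j(p)}$ for $p\le r$ and $j=1,2$. By (5.1),
$$V_p\subset A_p\oplus A'_p\quad\text{and}\quad V_p\cap W\subset B_p\qquad(p\le r).\tag{5.3}$$
Claim A gives $V_p=A'_p$ for $p\le d$. Claim B then gives $\tau(p)=\bar c(p)$ for $p\le d$.

Delete these common first $d$ entries. This preserves the relation $\tau\le\bar c$. Since $\gamma_{s-1}>\gamma'_{d+1}$, the last $s-1$ entries of $\bar c$ are the largest remaining values, in increasing order. So $\tau$ has the same last $s-1$ entries. Hence $\tau|I$ is increasing, and (5.1) gives
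$$T_3=\sum_{i=2}^r\min(2i-3,s)=rs-d^2-s.$$
For $j=1,2$ we have $\epsilon_{J_j}(\pi_j)=\binom{s-r}2$. Substituting in (3.2),
$$T=N_0-\operatorname{inv}(\sigma_1|I)-\operatorname{inv}(\sigma_2|I).$$

By Lemma 3.2, a contribution at $N=N_0$ requires $\sigma_1|I$ to be increasing. The value $1$ is black, so it must then occupy the first black position. But $\sigma_1(p)\ge\pi_1(r)=s-r+1>1$ for $p\le r$. Therefore $I=\{r+1,\dots,k\}$, and this determines the stratum $S$.

For this $I$, (5.3) gives $V_p=A'_p$ for all $p\le r$. By Claim B, every admissible datum on $S$ has $\tau=\bar c$, that is, $\sigma_3=\pi_3$.

### Step 4. The contribution is nonzero

At $N=N_0$ all weights in $\chi_S$ are nonnegative, and only weight zero matters. Since $l=2$, we may discard the positive symmetric and exterior powers. We now find the lowest-weight part of $\prod_j\mathfrak S_{\pi_j}(x;y^j)$ on $Z^{ss}$.

For $j=1,2$ the permutation $\pi_j$ is dominant, so
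$$\mathfrak S_{\pi_j}(x;y^j)=\prod_{p\le r}\ \prod_{i<\pi_j(p)}(x_p-y^j_i).$$
All these $x_p$ are white. The lowest-weight part is a monomial times the product of $1-y^j_i/x_p$ over $p\le r$ and white $i<\pi_j(p)$. By (5.1), this product is the Koszul class of the smooth locus $\{V_p\subset A'_p\text{ for all }p<r\}$ when $j=1$. When $j=2$ it is the Koszul class of $\{V_p\subset B'_{p+1}\text{ for all }p<r\}$.

For $j=3$, Step 3 lets us keep only the term $\sigma=\pi_3$ of (3.3). Evaluation at $\pi_3$ shows that $\psi^3_{\pi_3}$ is a product of differences between a black and a white variable. Its weight-zero part is therefore a monomial, up to sign.

The white pattern of $\pi_3$ is increasing and contributes the factor $1$. The black pattern is decreasing. It contributes a monomial times the Koszul class of the locus where $V_\bullet$ and $F^3$ induce the same flag on $W$.

These three loci meet transversally, since each constrains a different $F^j$ over the $V_\bullet$ factor. Their intersection is $\Sigma\times\mathcal B(W)^3$. Hence
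$$\chi_S(N_0)=\pm\,\chi(\Sigma^{st},\mathcal L')^{GL(Q)}\cdot\chi\big((\mathcal B(W)^3)^{st},\ \mathcal L\otimes L_*^{MN_0}\big)^{GL(W)}.$$
Here $\mathcal L'$ and $\mathcal L$ are equivariant line bundles, and $\mathcal L$ is independent of $M$. The bundle $L_*$ is the ample bundle defined by the black part of $\vartheta^*$.

The scalars of $GL(W)$ act trivially because the weight is zero. The scalars of $G$ act trivially by §2. Hence the scalars of $GL(Q)$ also act trivially, and the first factor equals $1$ by Claim C.

By condition 2 and Klyachko's theorem [Kl, F], the $L_*$-semistable locus in $\mathcal B(W)^3$ is nonempty. By condition 4 it equals the stable locus, on which $PGL(W)$ acts freely. So $\mathcal L$ and $L_*$ descend to a nonempty projective quotient, where $L_*$ is ample. By asymptotic Riemann–Roch, the second factor is positive for large $M$.

Thus $f(N_0)-g(N_0)=\pm\chi_S(N_0)\ne0$. ∎

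## 6. Proof of Theorem 3

Here $k=2r+h$. Each code has $p$-th entry at most $3r+h+1-p$, so the permutations lie in $S_{3r+h+1}$. Write
$$a=(\alpha,0^h,\alpha'),\qquad b=(\beta,0^h,\beta'),\qquad c=(\gamma',0^h,\gamma),$$
with weakly increasing blocks of length $r$. We index Schur polynomials by weakly increasing sequences, so $s_\kappa=S_{\kappa+\delta}$. Adding an integer to a sequence means adding it to every entry.

Let $N\ge2rh$, so that $N\ge k-1$. Put $\Lambda_a=m(a)^\uparrow-\delta$, and define $\Lambda_b,\Lambda_c$ similarly. Lemma 2.1 gives
$$\Lambda_a=(0^h,N\alpha-h,N\alpha'),\quad\Lambda_b=(0^h,N\beta-h,N\beta'),\quad\Lambda_c=(0^h,N\gamma,N\gamma'-r-h).$$

Both $\bar a$ and $\bar b$ are dominant with code $(h^r)$. Their double Schubert polynomial is $\prod_{p\le r,\,i\le h}(x_p-y_i)$.

Let $\mathcal I$ be the ideal of the ring of symmetric polynomials spanned by the $s_\kappa$ with more than $2r$ nonzero parts. Expand the product above in (2.1). A nonconstant monomial in $y_1,\dots,y_h$ produces an alternant whose exponents do not include all of $0,\dots,h-1$. Such a monomial therefore contributes an element of $\mathcal I$. Hence
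$$\mathfrak S_{\langle Na\rangle}\in(x_1\cdots x_r)^h\,s_{\Lambda_a}+\mathcal I\cdot\mathbb Z[x_1,\dots,x_r]^{S_r},$$
and likewise for $b$.

Let $\partial$ be the product of $r(r+h)$ divided differences that sorts $m(c)$ by moving its first $r$ entries past the others. It sends $\mathfrak S_{\langle Nc\rangle}$ to $s_{\Lambda_c}$. It sends every other Schubert polynomial to zero or to a different Schubert polynomial.

The operator $\partial$ is the Gysin map of a Grassmannian. It is linear over symmetric polynomials and maps $S_r\times S_{r+h}$-invariants to symmetric polynomials. Since $h\ge r$, it sends $(x_1\cdots x_r)^{2h}$ to $s_R$, where $R=(0^{r+h},(h-r)^r)$. As $\Lambda_c$ has at most $2r$ nonzero parts, we obtain
$$f(N)=[s_{\Lambda_c}]\ s_{\Lambda_a}s_{\Lambda_b}s_R.\tag{6.1}$$

The part of a Schur polynomial of highest degree in $x_1,\dots,x_r$ is a product of two Schur polynomials. One is indexed by the $r$ largest parts and the other by the remaining parts. For the product in (6.1), this highest degree is
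$$N(|\alpha'|+|\beta'|)+r(h-r).$$
Since $|\gamma'|=|\alpha'|+|\beta'|+1$, the corresponding degree for $s_{\Lambda_c}$ exceeds it by $N-2rh$. By Schur positivity, $f(N)=0$ for $N>2rh$.

For $N=2rh$, comparing the parts of highest degree gives a product of two $GL_r$ multiplicities:
$$f(N)=\big([s_{N\gamma+2h}]\,s_{N\alpha}s_{N\beta}\big)\cdot\big([s_{N\gamma'-2h}]\,s_{N\alpha'}s_{N\beta'}\big).$$
Up to powers of the determinant, $s_{N\beta}$ is the character of $\operatorname{Sym}^N\mathbb C^r$, and $s_{N\alpha'}$ is the character of its dual. The first factor adds $2h$ boxes to each row of $N\alpha$. The second removes $2h$ boxes from each row of $N\beta'$. Consecutive rows differ by $N\ge2h$, so both are horizontal strips of size $2rh=N$. By Pieri's rule both factors equal $1$.

Finally, for $n\ge5$ let $r$ be an integer nearest to $(n-1)/6$, and let $h=n-1-3r$. Then $h\ge r\ge1$ and
$$rh=\frac{(n-1)^2-(n-1-6r)^2}{12}=\left\lfloor\frac{(n-1)^2}{12}\right\rfloor.$$
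This gives the lower bound on $t(S_n)$. The upper bound is Theorem 1(a) with $k=n-1$. ∎
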